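\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\mathsf{dist}}

\title{Simple and Unconditional Time-Query Hierarchies\\ in Property Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferreira Pinto, Palit, and Raskhodnikova (SODA 2026) proved two time-query
hierarchy theorems for property testing: a weak one, whose bounds on running
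time are exponentially far apart, and a strong one, which assumes the Strong
Exponential Time Hypothesis. We give one short, elementary proof of both. It
uses no expanders, decoding algorithms, or hard formulas, and it makes the
strong theorem unconditional.

For all suitable $q(n)$ and $t(n)$, we obtain a property that has query
complexity $\Theta(q(n))$, cannot be tested in time $O(t(n))$, and can be
tested with $O(q(n))$ queries in time $t(n+1)^{1+o(1)}$. Changing one
parameter gives the upper bound $2^{O(t(n)\log t(n))}$ instead. The main idea
is to use the acceptance probability of a diagonalizing algorithm as a
threshold on the Hamming weight of the input.
\end{abstract}

\section{Introduction}

A property tester spends two resources, queries and time. Goldreich,
Krivelevich, Newman, and Rozenberg~\cite{GKNR12} showed that the query
complexity of a property can be prescribed almost arbitrarily. Ferreira Pinto,
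Palit, and Raskhodnikova~\cite{FPR26} showed that the two resources can be
prescribed together. Their main result is a pair of \emph{time-query hierarchy}
theorems, one unconditional and one assuming the Strong Exponential Time
Hypothesis (SETH). For target functions $q=q(n)$ and $t=t(n)$ and a small
constant proximity parameter, each theorem gives a property with the bounds in
the table below. In every row, one tester meets the time upper bound while
making $O(q)$ queries.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c}
 & Assumption & Query lower bound & Time lower bound & Time upper bound\\ \hline
\cite[Theorem 3.3]{FPR26} & none & $\Omega(q/\log q)$ & $\Omega(t)$
   & $O(2^{t^{2.01}\log^{4.05}n})$\\
Theorem~\ref{thm:weak} & none & $\Omega(q)$ & $\Omega(t)$ & $2^{O(t\log t)}$\\ \hline
\cite[Theorem 3.4]{FPR26} & SETH & $\Omega(q/\log q)$ & $\Omega(t/\log^{2.01}n)$
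   & $O(t^{1+\gamma}\log n)$\\
Theorem~\ref{thm:strong} & none & $\Omega(q)$ & $\Omega(t)$ & $t(n+1)^{1+o(1)}$
\end{tabular}
\end{center}

We prove both theorems in the same machine model and under weaker hypotheses on
$q$ and $t$. In particular, the hypotheses of \cite[Theorem 3.4]{FPR26} imply
$t(n+1)=O(t(n))$, so the last row subsumes the one above it. The results
of~\cite{FPR26} on halfspaces are independent of the hierarchies, and we do not
revisit them.

\subsection{Motivation: the gap in the unconditional hierarchy}

The proof in~\cite{FPR26} starts from a language that is hard for randomized
algorithms. Its unconditional form therefore inherits the exponential gap of
the hierarchy theorem for $\mathsf{BPTIME}$, and closing this gap is the first
open question of that paper. The question has since become more pressing. Two
preprints from October 2026 give subexponential algorithms for
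$k$-SAT~\cite{Ope26,Cla26} (see also~\cite{MIT26}). If they are correct, SETH is
false and the conditional theorem is vacuous. We do not use these algorithms.
We avoid hard languages altogether, which shortens the proof and closes the gap
whenever $t(n+1)\le t(n)^{1+o(1)}$.

\subsection{Overview of our results and techniques}

The construction of~\cite{FPR26} combines the hard 3CNF properties of
Ben-Sasson, Harsha, and Raskhodnikova~\cite{BHR05}, Spielman's
codes~\cite{Spi96} built on explicit expanders, and a hard language that comes
from diagonalization or from sparsified $k$-SAT. Several reduction lemmas then
move the bounds between input lengths. We replace all of this with one
property, which consists of the strings
\[
  (a,\,x,\,H_ax)^r\;v
  \qquad\text{such that}\qquad
  (\text{fraction of ones in }v)+p(n)\ \ge\ \tfrac23 .
\]
Here $a$ and $x$ have $\Theta(q(n))$ bits, $H_a$ is the Hankel matrix defined by
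$a$, the exponent $r$ denotes repetition, and $p(n)$ is the acceptance
probability of a randomized algorithm $\cD$ on the number $n$.

\paragraph{Query complexity.}
The repeated part requires $\Omega(q(n))$ queries, by two uses of the volume
bound for Hamming balls. It is fast to test because a tester does not have to
decide membership. It only has to recompute a constant number of bits of
$H_ax$, and each of them is an inner product.

\paragraph{Time complexity.}
The obstacle to a tight hierarchy for $\mathsf{BPTIME}$ is that a diagonalizing
algorithm may accept with probability close to $\frac12$, and then it decides no
language. This does no harm here. Whatever the value of $p(n)$, a constant
number of runs of $\cD$ estimates it well enough to test the weight condition.
Conversely, a tester run on $0^n$ distinguishes $p(n)\ge\frac23$ from
$p(n)\le\frac13$. We design $\cD$ so that this cannot be done in time $O(t(n))$.
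The diagonalization acts on the testers themselves at their own input lengths,
so the time lower bound needs no reduction. Diagonalizing at once gives the
weak theorem, and diagonalizing after a delay gives the strong one.

\subsection{Related work}

\paragraph{Hierarchies in property testing.}
The closest work is~\cite{FPR26}, and we know of no other proof of its
hierarchy theorems. From it we take the model, the plan of concatenating a
query-hard part with a time-hard part, and the idea of writing the description
of a hard instance (for us, $a$) into the input. Scaling query complexity by
repetition is from~\cite{GKNR12}. Proving a query lower bound from a small set
that looks locally uniform goes back to Goldreich, Goldwasser, and
Ron~\cite{GGR98}; see also the use of dual distance in~\cite{BHR05}. Random
Hankel matrices are a standard hash family~\cite{MNT93}, and our choice of $a$
is the Gilbert--Varshamov argument.

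\paragraph{Hierarchies for randomized time.}
Delayed diagonalization is due to \v{Z}\'ak~\cite{Zak83}. Van Melkebeek and
Pervyshev~\cite{vMP07} adapted it to randomized algorithms with advice, and
He~\cite{He25} used it to prove the hierarchy theorem for
promise-$\mathsf{BPTIME}$. Lemma~\ref{lem:diag} is this known argument, and we
include its proof. Our contribution is the weight threshold that turns such a
promise problem into a property, together with a query-hard part that can be
tested without decoding.

\subsection{Open questions}

As in~\cite{FPR26}, the time lower bounds concern uniform testers and take
effect on infinitely many input lengths. Can the strong hierarchy be made to
hold on all large lengths? Uniformity is essential for our properties: given a
constant number of advice bits approximating $p(n)$, they can be tested in time
$O(t(n))$. Our testers also have two-sided error, and we do not know whether
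the strong hierarchy holds with a one-sided tester in the upper bound.

\paragraph{Organization.}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:hier} states and
proves the theorems.

\section{Our model and setup}\label{sec:model}

Logarithms are in base 2. A bound $f(n)^{1+o(1)}$ means $O(f(n)^{1+\gamma})$ for
every constant $\gamma>0$. For a string $w$, we write $w^r$ for $r$ consecutive
copies of $w$, and $\mu(w)$ for the fraction of ones in $w$.

\subsection{Computational model}

We use the logarithmic-cost RAM of Cook and Reckhow~\cite{CR73}, as extended
in~\cite[Section 2]{FPR26}. Registers hold integers. A program can do
arithmetic, jump, address registers indirectly, flip coins, and print. It reads
the input length $n$ bit by bit from a parameter tape, and it can query any
position of the input; positions past the end return a blank. Call $1$ plus the
total bit length of the register values that an instruction reads the
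\emph{size} of that instruction. An instruction of size $\sigma$ costs
$\Theta(\sigma)$, except that multiplication and division cost between
$\Omega(\sigma)$ and $\sigma^{1+o(1)}$.

Converting an $O(\log n)$-bit number between a register and a list of bits takes
time $O(\log^{2.01}n)$. So does drawing an element of $[N]$, for $N\le n$, within
statistical distance $1/n$ of uniform: reduce $2\lceil\log n\rceil$ random bits
modulo $N$. Subroutines run on interleaved sets of fresh registers, so making
$k$ calls slows each one by a factor of $(\log 2k)^{O(1)}$.

Let $M_j$ be the program encoded by the binary digits of $j$, where invalid
encodings denote a rejecting program. By padding, every program occurs
infinitely often in $M_1,M_2,\dots$. To run a program \emph{with budget $\tau$}
is to run it until it halts, except that we stop and reject if the total size of
its instructions is about to exceed $\tau$. We need the usual clocked universal
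machine (cf.~\cite{CR73}).

\begin{fact}[Clocked simulation]\label{fact:sim}
Given $j$, $n$, and $\tau\ge\log^{2.01}n$, the run of $M_j$ on input $0^n$ with
budget $\tau$ can be simulated in randomized time
$(\log 2j)^{O(1)}\tau^{1+o(1)}$. Its acceptance probability can be computed
exactly in deterministic time $2^{\tau}(\tau\log 2j)^{O(1)}$.
\end{fact}

\begin{proof}
Store the bits of $n$ and interpret the program, keeping a counter for the
budget. An instruction of size $\sigma$ takes time
$(\log 2j)^{O(1)}(\sigma+\log\tau)^{1+o(1)}$. Indeed, $\sigma$ can be measured
with $O(\log\sigma)$ multiplications and comparisons, and a queried position has
to be compared with $n$ only when their bit lengths agree. The executed sizes
sum to at most $\tau$, and an instruction that overruns the budget has size
$O(\tau+\log 2j)$. This gives the first bound. A run flips at most $\tau$ coins,
so trying all $2^\tau$ outcomes gives the second.
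\end{proof}

\subsection{Property testing}

A \emph{property} is a sequence $\cP=(\cP_n)_{n\in\bN}$ with
$\cP_n\subseteq\zo^n$. Let $\dist$ denote relative Hamming distance. A string is
\emph{$\eps$-far} from a set if its distance to every member is at least $\eps$.
An \emph{$\eps$-tester} for $\cP$ is a program that, on inputs of each length
$n$, accepts members of $\cP_n$ and rejects strings $\eps$-far from $\cP_n$,
each with probability at least $\frac23$. Its queries and time are counted in
the worst case, and $\eps$ is a constant. We write $Q_{\eps,n}(\cP)$ for the
least number of queries with which $\cP_n$ can be $\eps$-tested. As in the
proofs of~\cite{FPR26}, a time lower bound of $\Omega(t(n))$ means that no
$\eps$-tester runs in time $O(t(n))$.

\section{Time-query hierarchies in property testing}\label{sec:hier}

\begin{definition}[Suitable functions]\label{def:suitable}
Nondecreasing, unbounded functions $q,t:\bN\to\bN$ are \emph{suitable} if both
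are computable in time $O(t(n))$ and
$q(n)\le\min\{n,\ t(n)/\log^{2.01}n\}$ for all large $n$.
\end{definition}

\begin{theorem}[Weak hierarchy]\label{thm:weak}
Let $q,t$ be suitable and let $0<\eps\le\frac1{100}$. There is a property $\cP$
such that $Q_{\eps,n}(\cP)=\Omega(q(n))$, no $\eps$-tester for $\cP$ runs in time
$O(t(n))$, and some $\eps$-tester for $\cP$ makes $O(q(n))$ queries and runs in
time $2^{O(t(n)\log t(n))}$.
\end{theorem}

\begin{theorem}[Unconditional strong hierarchy]\label{thm:strong}
Theorem~\ref{thm:weak} also holds with the running time
$2^{O(t(n)\log t(n))}$ replaced by $t(n+1)^{1+o(1)}$.
\end{theorem}

\begin{corollary}
Theorems 3.3 and 3.4 of~\cite{FPR26} hold, the latter without SETH.
\end{corollary}

\begin{proof}
Both theorems assume that $q,t$ are admissible~\cite[Definition 3.1]{FPR26}.
Admissible functions meet Definition~\ref{def:suitable}, since they allow time
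$O(q(n)\log q(n))=O(t(n))$ for computing $q$. The bounds of
Theorem~\ref{thm:weak} imply those of \cite[Theorem 3.3]{FPR26}, listed in the
table above. Theorem 3.4 there further assumes that
$f(n)=\log t(n)\log\log t(n)$ satisfies $f(n+1)-f(n)=o(1)$. Once
$\log\log t(n)\ge1$, monotonicity gives
$\log t(n+1)-\log t(n)\le f(n+1)-f(n)$. Hence $t(n+1)=O(t(n))$, and
Theorem~\ref{thm:strong} gives running time $O(t(n)^{1+\gamma})$ for every
$\gamma>0$.
\end{proof}

For the rest of the paper, fix $q$, $t$, and $\eps$ as in the theorems. Fix
$n_0$ such that $800\le q(n)\le\min\{n,\ t(n)/\log^{2.01}n\}$ for all $n\ge n_0$.
Section~\ref{sec:diag} defines the algorithm $\cD$, Section~\ref{sec:query}
gives the query-hard part, Section~\ref{sec:construction} combines them, and
Section~\ref{sec:proofs} bounds the running time of $\cD$.

\subsection{A hard promise problem}\label{sec:diag}

Let $\tau(n)=t(n)\lceil\log t(n)\rceil$, and let $\alpha_j(n)$ be the probability
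that $M_j$ accepts $0^n$ with budget $\tau(n)$. Partition the integers
$n\ge n_0$ into consecutive nonempty intervals $I_j=[s_j,e_j]$, where $s_1=n_0$
and $s_{j+1}=e_j+1$. The endpoints $e_j$ are chosen in
Section~\ref{sec:proofs}.

\begin{definition}[The algorithm $\cD$]\label{def:D}
Given $n\ge n_0$, algorithm $\cD$ finds the interval $I_j$ containing $n$.
\begin{itemize}
\item If $n<e_j$, it runs $M_j$ on $0^{n+1}$ with budget $\tau(n+1)$ and returns
the result.
\item If $n=e_j$, it computes $\alpha_j(s_j)$ exactly and accepts iff
$\alpha_j(s_j)<\frac12$.
\end{itemize}
Let $p(n)$ be the probability that $\cD$ accepts $n$.
\end{definition}

Say that a program \emph{follows} $\cD$ if, for all large $n$, it accepts $0^n$
with probability at least $\frac23$ when $p(n)\ge\frac23$, and with probability
at most $\frac13$ when $p(n)\le\frac13$.

\begin{lemma}[Diagonalization]\label{lem:diag}
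No program that runs in time $O(t(n))$ follows $\cD$.
\end{lemma}

\begin{proof}
Suppose $M$ is such a program. Since $\tau(n)/t(n)\to\infty$, the budget
$\tau(n)$ never stops $M$ when $n$ is large. So we can pick a large $j$ with
$M_j=M$ such that, for all $n\in I_j$,
\[
  p(n)\ge\tfrac23\ \Longrightarrow\ \alpha_j(n)\ge\tfrac23,
  \qquad\qquad
  p(n)\le\tfrac13\ \Longrightarrow\ \alpha_j(n)\le\tfrac13 .
\]
Recall that $p(n)=\alpha_j(n+1)$ for $s_j\le n<e_j$. If
$\alpha_j(s_j)<\frac12$, then $p(e_j)=1$, and downward induction from $e_j$ gives
$\alpha_j(n)\ge\frac23$ for all $n\in I_j$. If $\alpha_j(s_j)\ge\frac12$, then
$p(e_j)=0$, and the same induction gives $\alpha_j(n)\le\frac13$ for all
$n\in I_j$. In both cases, $n=s_j$ yields a contradiction.
\end{proof}

\subsection{A property requiring linearly many queries}\label{sec:query}

For $a\in\bF_2^{2m}$, let $H_a$ be the $m\times m$ matrix with $(i,k)$ entry
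$a_{i+k}$. Define
\[
  \cC_m=\bigl\{(a,\,x,\,H_ax):\ a\in\bF_2^{2m},\ x\in\bF_2^m\bigr\}
  \subseteq\zo^{4m}.
\]

\begin{lemma}[Query lower bound]\label{lem:query}
For $m\ge100$, every $\frac1{25}$-tester for $\cC_m$ makes more than $4m/25$
queries.
\end{lemma}

\begin{proof}
Let $B$ be the set of vectors in $\bF_2^{4m}$ of weight at most $4m/25$. The
binary entropy of $\frac1{25}$ is less than $0.2425$, so $|B|\le2^{0.97m}$.

We first find $a$ such that any set of at most $4m/25$ coordinates of $(x,H_ax)$
is linearly independent, as a set of linear forms in $x$. A dependency is a
nonzero pair $(b,c)\in\bF_2^m\times\bF_2^m$ of weight at most $4m/25$ with
$c^{\top}H_a=b^{\top}$. This forces $c\ne0$. Fix such a pair, and let $i$ be the
last index with $c_i=1$. Entry $k$ of $c^{\top}H_a$ is $a_{i+k}$ plus a sum of
earlier entries of $a$. Thus, for uniform $a$, the vector $c^{\top}H_a$ is
uniform and equals $b^{\top}$ with probability $2^{-m}$. There are at most
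$|B|<2^m$ pairs, so some $a$ has no dependency. Fix it.

Draw $x,y\in\bF_2^m$ uniformly and independently, and let $Y=(a,x,H_ax)$ and
$N=(a,x,y)$. By the choice of $a$, any set of at most $4m/25$ coordinates has
the same joint distribution in $Y$ as in $N$. So a decision tree of depth at
most $4m/25$ reaches each leaf with the same probability on both. A tester with
that many queries is a distribution over such trees. It accepts $Y\in\cC_m$, and
hence also $N$, with probability at least $\frac23$.

If $N$ is not $\frac1{25}$-far from $\cC_m$, then $N+d\in\cC_m$ for some
$d\in B$. Given $a$, $x$, and $d$, this condition determines $y$. So $N$ fails to
be far with probability at most $|B|/2^m\le\frac18$. The tester therefore
accepts $N$ with probability at most $\frac13+\frac18<\frac23$, a contradiction.
\end{proof}

\subsection{Construction}\label{sec:construction}

\begin{definition}[Hard property]\label{def:P}
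For $n<n_0$, let $\cP_n=\zo^n$. For $n\ge n_0$, set
$m=\lfloor q(n)/8\rfloor$, $r=\lfloor n/(8m)\rfloor$, and $L=4mr$. Then
$m\ge100$ and $n/4\le L\le n/2$. Let
\[
  \cP_n=\bigl\{\,w^r v:\ w\in\cC_m,\ v\in\zo^{n-L},\
  \mu(v)+p(n)\ge\tfrac23\,\bigr\}.
\]
\end{definition}

\begin{lemma}[Complexity of the hard property]\label{lem:main}
Suppose $\cD$ runs in time $T(n)$. Then:
\begin{enumerate}
\item $Q_{\eps,n}(\cP)=\Omega(q(n))$.
\item No $\eps$-tester for $\cP$ runs in time $O(t(n))$.
\item Some $\eps$-tester for $\cP$ makes $O(q(n))$ queries and runs in time
$O(t(n)+T(n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Item 1.} The map $w\mapsto w^r1^{n-L}$ sends $\cC_m$ into $\cP_n$. If $w$
is $\frac1{25}$-far from $\cC_m$, then its image is at distance at least
$\frac1{25}\cdot\frac Ln\ge\frac1{100}\ge\eps$ from $\cP_n$. A query to the image
costs at most one query to $w$, so Lemma~\ref{lem:query} gives
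$Q_{\eps,n}(\cP)>4m/25$.

\medskip\noindent
\textbf{Item 2.} If $p(n)\ge\frac23$, then $0^n\in\cP_n$, because
$0^{4m}\in\cC_m$. If $p(n)\le\frac13$, then every member of $\cP_n$ has at least
$(n-L)/3\ge n/6$ ones, so $0^n$ is $\eps$-far from $\cP_n$. Thus every
$\eps$-tester follows $\cD$, and Lemma~\ref{lem:diag} applies.

\medskip\noindent
\textbf{Item 3.} By decreasing $\eps$, we may assume it is rational. We may also
assume that $n$ is large, since finitely many lengths can be handled by a table.
Write the input as $uv$ with $|u|=L$. Let $(a,x)$ be the first $3m$ bits of $u$,
and let $w=(a,x,H_ax)$. For a constant $K$ depending on $\eps$, the tester does
the following.
\begin{enumerate}
\item[(i)] Compare $u$ with $w^r$ at $K$ random positions, and reject if they
differ at any of them.
\item[(ii)] Let $\hat\mu$ be the average of $K$ random bits of $v$, and let
$\hat p$ be the fraction of $K$ runs of $\cD$ on $n$ that accept. Accept iff
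$\hat\mu+\hat p\ge\frac23-\frac\eps4$.
\end{enumerate}
Any one bit of $w$ can be computed with at most $2m$ queries in time
$O(m\log n)$. So the tester makes $O(q(n))$ queries. Apart from the runs of
$\cD$, it takes time $O(t(n)+m\log n+\log^{2.01}n)=O(t(n))$, including the time
to compute $q(n)$.

Choose $K$ so that $(1-\frac\eps2)^K\le0.1$ and, by Chebyshev's inequality,
$\hat\mu+\hat p$ is within $\frac\eps4$ of $\mu(v)+p(n)$ with probability at
least $0.9$. Drawing nearly uniform positions changes the probabilities below by
only $O(1/n)$. If $uv\in\cP_n$, then $u=w^r$, and the tester accepts with
probability at least $0.9$. If $\dist(u,w^r)\ge\frac\eps2$, or if
$\mu(v)+p(n)<\frac23-\frac\eps2$, then it rejects with probability at least
$0.9$. Suppose neither of these two conditions holds. Replace $u$ by $w^r$, and
change $\lceil\eps|v|/2\rceil$ zeros of $v$ to ones (all of them, if there are
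fewer). This gives a member of $\cP_n$ and alters fewer than
$\eps n/2+1\le\eps n$ bits, so $uv$ is not $\eps$-far from $\cP_n$.
\end{proof}

\subsection{Hierarchy theorems}\label{sec:proofs}

By Lemma~\ref{lem:main}, it remains to choose the endpoints $e_j$ and to bound
the running time of $\cD$. Note that $\tau(n)$ is computable in time $O(t(n))$
and that $\tau(n)\ge t(n)\ge\log^{2.01}n$ for $n\ge n_0$.

\subsubsection{Weak hierarchy (proof of Theorem~\ref{thm:weak})}

Take $e_j=s_j$. On input $n$, algorithm $\cD$ sets $j=n-n_0+1$ and computes
$\alpha_j(n)$. By Fact~\ref{fact:sim}, this takes time
$2^{\tau(n)}(\tau(n)\log 2n)^{O(1)}=2^{O(t(n)\log t(n))}$. \qed

\subsubsection{Strong hierarchy (proof of Theorem~\ref{thm:strong})}

Take $e_j=2^{4^{\tau(s_j)}}$. Then $s_{j+1}>e_j\ge2^{s_j}$, so every $n\in I_j$
satisfies $j\le\log^*s_j\le\log^*n$. In particular, $j=t(n)^{o(1)}$.

Algorithm $\cD$ finds $j$ by going through the intervals in order. Given
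$s_i\le n$, it computes $\tau(s_i)$. Starting from $2$, it then squares
$2\tau(s_i)$ times to obtain $e_i$, stopping early if the value exceeds $n$.
This compares $e_i$ with $n$ using $O(\log\log n)$ multiplications of
$O(\log n)$-bit numbers. Since $t$ is nondecreasing, each interval takes time
$O(t(n))$, and the whole search takes time $t(n)^{1+o(1)}$.

Now apply Fact~\ref{fact:sim}. If $n<e_j$, the simulation takes time
$(\log2j)^{O(1)}\tau(n+1)^{1+o(1)}=t(n+1)^{1+o(1)}$. If $n=e_j$, computing
$\alpha_j(s_j)$ takes time
\[
  2^{\tau(s_j)}\bigl(\tau(s_j)\log2j\bigr)^{O(1)}
  =O\bigl(4^{\tau(s_j)}\bigr)=O(\log n)=O(t(n)).
\]
Hence $\cD$ runs in time $t(n+1)^{1+o(1)}$. \qed

\end{document}
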